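# Covering triples, clusters and simplices in finite vector spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the vector space analogue of the Keevash–Mubayi simplex-cluster conjecture, for every finite field and all admissible parameters, with stars as the only extremal families. This implies the $d$-cluster conjecture of Currier and Shahriari and the vector space analogue of the Erdős–Chvátal simplex conjecture. We also extend the Currier–Shahriari theorem on covering triples to the full range $n\ge 3k/2$ and to longer tuples, with uniqueness in every case.

## 1. Introduction

Let $V$ be an $n$-dimensional space over $\mathbb F_q$, and let ${V\brack k}$ be the set of its $k$-dimensional subspaces ($k$-spaces). A *point* is a 1-space. A *star* is the family of all $k$-spaces containing a fixed point. Its size is
$$\sigma={n-1\brack k-1}.$$

Distinct $k$-spaces $A_1,\dots,A_d$ with $A_1\cap\dots\cap A_d=0$ form

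- a *$d$-cluster* if $\dim(A_1+\dots+A_d)\le 2k$;
- a *$d$-simplex* if any $d-1$ of them have nonzero intersection;
- a *$d$-simplex-cluster* if both conditions hold.

Here $d$ always counts the members. Distinct $k$-spaces $A,B_1,\dots,B_r$ form a *covering $(r+1)$-tuple* if
$$A\cap B_1\cap\dots\cap B_r=0\qquad\text{and}\qquad \sum_{i=1}^r\bigl(k-\dim(A\cap B_i)\bigr)=k.$$
Such a tuple is an $(r+1)$-cluster. For $r=2$ the condition is $A=(A\cap B_1)\oplus(A\cap B_2)$, which defines the covering triples of [6].

### Previous results

Currier and Shahriari [6] proved that for $k\geq2$ and $n\ge2k$ a family without covering triples has at most $\sigma$ members, and that for $n>2k$ only stars attain this bound. They conjectured that stars are the unique largest $d$-cluster-free families whenever $3\le d\le k$ and $n\ge dk/(d-1)$.

Their theorem gives the case $d=3$, $n>2k$. The case $n\le 2k$ follows from the theorem of Chowdhury and Patkós [2] on $d$-wise intersecting families. To our knowledge the conjecture was open for $d\ge4$ and $n>2k$. For simplex-clusters of subspaces we know only of an asymptotic statement in [15].

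For sets, Currier proved Mubayi's cluster conjecture [4] and a large range of the simplex-cluster conjecture of Keevash and Mubayi [5, 10]. Recently Huang [9] proved the Erdős–Chvátal simplex conjecture, and Wu and Feng [14] proved the full simplex-cluster conjecture.

### New results

**Theorem 1.** *Let $2\le r\le k$ and $n\ge k+k/r$. If $\mathcal F\subseteq{V\brack k}$ contains no covering $(r+1)$-tuple, then $|\mathcal F|\le\sigma$, with equality only for a star.*

*If $n\ge 2k-r+2$, it suffices to forbid the tuples with $\dim(A\cap B_1)=r-1$ and $\dim(A\cap B_i)=k-1$ for $i\ge2$.*

The case $r=2$ extends the main theorem of [6] from $n\ge2k$ to $n\ge3k/2$ and settles its missing equality case $n=2k$. It also shows that for $n\ge 2k$ only one shape of triple needs to be forbidden.

**Theorem 2.** *Let $3\le d\le k$ and $n\ge dk/(d-1)$. If $\mathcal F\subseteq{V\brack k}$ contains no $d$-simplex-cluster, then $|\mathcal F|\le\sigma$, with equality only for a star.*

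Each theorem implies the Currier–Shahriari conjecture. Theorem 2 also determines the largest $d$-simplex-free families. Both ranges of $n$ are best possible, since any $d$ members of ${V\brack k}$ share a point when $n<dk/(d-1)$.

### Method and credit

A dimension count with Steinberg modules bounds the size of any family that contains no *core* (Section 3). If the forbidden configuration is absent, cores force many $(k-1)$-spaces out of the shadow. This loss outweighs the members that must be deleted to destroy all cores.

Several ideas come from the set case. Homology was applied to the triangle problem by Csákány and Kahn [3]. Building a cluster from one distant member and several neighbours of a centre follows Currier [4, 5]. Section 5 is a $q$-version of reductions in [9, 14], and those papers also contain set versions of Lemmas 3 and 10.

## 2. Preliminaries

Write $[j]=(q^j-1)/(q-1)$ and $m=n-k$. We use three known results.

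**Erdős–Ko–Rado (EKR)** [7, 8]. If $N\ge2a$, a pairwise intersecting family of $a$-spaces in $\mathbb F_q^N$ has at most ${N-1\brack a-1}$ members. If $N>2a$, only stars attain this bound.

**Hilton–Milner (HM)** [1, 13]; see also [11]. If $a\ge3$ and $N\ge2a+1$, an intersecting family of $a$-spaces in $\mathbb F_q^N$ with no common point has at most
$${N-1\brack a-1}-q^{a(a-1)}{N-a-1\brack a-1}+q^a$$
members.

**Solomon–Tits** [12]. For a $j$-space $U$, consider the real functions on complete flags $X_1\subset\dots\subset X_{j-1}\subset U$. Let $\mathrm{St}(U)$ consist of those whose sum is zero whenever one $X_i$ varies and the others are fixed. Then $\dim\mathrm{St}(U)=q^{\binom j2}$.

From now on $2\le k<n$ and $\mathcal F\subseteq{V\brack k}$. We write $\mu$ for the density of a family among all subspaces of the same dimension, so a star has density $[k]/[n]$. The *link* of a subspace $T$ is $\mathcal F/T=\{A/T:T\subseteq A\in\mathcal F\}$.

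The *degree* of a $(k-1)$-space is the number of members containing it, which is at most $[m+1]$. The *shadow* $\partial\mathcal F$ is the set of $(k-1)$-spaces of positive degree. Put
$$\nu=1-\mu(\partial\mathcal F).$$

Two $k$-spaces are *adjacent* if they meet in dimension $k-1$. Let $X$ be any $k$-space. Its *neighbours* are the members of $\mathcal F$ adjacent to it, and the *colour* of a neighbour $A$ is the $(k+1)$-space $X+A$. Let $K(X)=K_{\mathcal F}(X)$ be the intersection of $X$ and all its neighbours.

Each neighbour $A$ gives a linear form on $X$ with kernel $A\cap X$. If $K(X)=0$, these forms span $X^*$. Hence for every $j$-space $S\subseteq X$ there are then $j$ neighbours with $S\cap A_1\cap\dots\cap A_j=0$. We call them a *basis for $S$*.

For $A\in\mathcal F$ let $w(A)=\sum_H 1/\deg H$, summed over the hyperplanes $H$ of $A$. Then $\sum_A w(A)=|\partial\mathcal F|$. If $K(A)$ contains a point $p$, the $q^{k-1}$ hyperplanes of $A$ missing $p$ have degree one, so
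$$w(A)\ge q^{k-1}+\frac{[k-1]}{[m+1]}=\frac{[n]}{[m+1]}=\frac1\sigma{n\brack k-1}.\tag{1}$$

**Lemma 3.** *Each of the following conditions implies that $\mathcal F$ is a star.*

(i) *$|\mathcal F|\ge\sigma$, and $K(A)\ne0$ for all $A\in\mathcal F$.*

(ii) *$|\mathcal F|=\sigma$, and every $(k-1)$-space of degree at least two has degree $[m+1]$.*

*Proof.* Under (i), summing (1) gives $|\mathcal F|=\sigma$ and equality in (1) for every $A$. Thus all hyperplanes of $A$ through $p$ have degree $[m+1]$. So (ii) holds and every $K(A)$ is a point.

Assume (ii). Take $A\in\mathcal F$ and a $(k+1)$-space $W\supset A$. The members inside $W$, viewed as points of the projective space of $W^*$, are closed under taking lines. They are therefore all the hyperplanes of $W$ containing their common intersection. By (ii), this intersection is $K(A)$.

Hence every $k$-space adjacent to $A$ and containing $K(A)$ is a member with the same $K$. Grassmann graphs are connected, so all $k$-spaces containing $K(A)$ are members. Since $|\mathcal F|=\sigma$, we get $K(A)\neq0$. Thus (i) holds, $K(A)$ is a point, and $\mathcal F$ is its star. ∎

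## 3. Core-free families

A *core* is a nonempty family $\mathcal C$ with $K_{\mathcal C}(A)=0$ for all $A\in\mathcal C$. A family is *core-free* if none of its subfamilies is a core.

**Lemma 4.** *If $\mathcal F$ is core-free, then $|\mathcal F|\le\mu(\partial\mathcal F)\,\sigma$.*

*Proof.* Consider flags $X_1\subset\dots\subset X_{k-1}$ in $V$ with $\dim X_i=i$. Let $Z$ be the space of real functions on these flags whose sum is zero whenever one $X_i$ varies and the others are fixed. For a $k$-space $A$, the functions in $Z$ supported on flags inside $A$ form a subspace $Z_A\cong\mathrm{St}(A)$. We first show:

$(*)$ If $p$ is a point and $z\in Z$ vanishes on all flags with $p\not\subseteq X_{k-1}$, then $z=0$.

Define the index of a flag as the least $i$ with $p\subseteq X_i$, or as $k$ if there is no such $i$. If a flag has index $i<k$, every other flag obtained by changing $X_i$ has index $i+1$. So $(*)$ follows by downward induction on the index.

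Next, the sum of the spaces $Z_A$ with $A\in\mathcal F$ is direct. Suppose that $\sum z_A=0$ and that $\mathcal C=\{A:z_A\ne0\}$ is nonempty. Since $\mathcal C$ is not a core, there are $A\in\mathcal C$ and a point $p\subseteq K_{\mathcal C}(A)$. A hyperplane of $A$ missing $p$ lies in no other member of $\mathcal C$. So $z_A$ satisfies the hypothesis of $(*)$, a contradiction.

Finally, the restriction of $z\in Z$ to the flags with $X_{k-1}=H$ lies in $\mathrm{St}(H)$. By $(*)$, for any point $p$ these restrictions embed $Z$ in $\bigoplus_{H\not\supseteq p}\mathrm{St}(H)$. The image of $\bigoplus_{A\in\mathcal F} Z_A$ involves only $H\in\partial\mathcal F$. Comparing dimensions gives
$$q^{k-1}|\mathcal F|\le|\{H\in\partial\mathcal F:p\not\subseteq H\}|.$$
Exactly $q^{k-1}\sigma$ of all $(k-1)$-spaces miss $p$. So the average of the right side over $p$ is $\mu(\partial\mathcal F)q^{k-1}\sigma$. ∎

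**Lemma 5.** *Let $\mathcal F$ be core-free with $|\mathcal F|=\sigma$. Let $X$ be a $k$-space and $P\subseteq X$, and let $\dim P<j<k$ with $k-j\le m$. Then some $B\in\mathcal F$ satisfies $P\subseteq B$ and $\dim(B\cap X)=j$.*

*Proof.* The embedding above gives $\dim Z\le q^{\binom k2}\sigma$, so $Z=\bigoplus_{B\in\mathcal F}Z_B$.

Choose a $k$-space $D$ with a basis $v_1,\dots,v_k$ such that
$$D\cap X=\langle v_1,\dots,v_{j-1},v_{k-1}\rangle,\qquad P\subseteq\langle v_1,\dots,v_{j-1}\rangle.$$
Put $X_i=\langle v_1,\dots,v_i\rangle$. Define a linear functional on $Z$ by
$$\ell(z)=\sum_{H\supset X_{k-2},\ \dim(H\cap X)\ge j}z(X_1,\dots,X_{k-2},H).$$

Suppose that the required $B$ does not exist. If a member $B$ contains $X_{k-2}$, then it contains $P$, so $\dim(B\cap X)\ne j$. Hence either all or none of its hyperplanes satisfy $\dim(H\cap X)\ge j$. It follows that $\ell$ vanishes on $Z_B$ for every $B\in\mathcal F$, and so on $Z$.

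Now let $z$ take the value $\operatorname{sgn}\pi$ on the flag $(\langle v_{\pi(1)},\dots,v_{\pi(i)}\rangle)_{i<k}$ for each $\pi\in S_k$, and the value zero elsewhere. Then $z\in Z$ and $\ell(z)=1$, a contradiction. ∎

## 4. Blocked subspaces

Let $T\subset A\in\mathcal F$. Call $(A,T)$ *blocked* if there is a $(k+1)$-space $W\supset A$ such that
$$\dim(B\cap W)\ge\dim T+2\quad\text{whenever }T\subseteq B\in\mathcal F.$$
Let $\varphi_a(A)$ be the proportion of $(k-a)$-spaces $T\subset A$ for which $(A,T)$ is blocked. For $2\le a<m$ put
$$P_a=\prod_{j=m-a+1}^{m-1}(1-q^{-j}),\qquad \beta_2=\frac{[3][m+2]}{q^3[m+1][m-1]},\qquad \beta_a=\frac1{P_a}-1\quad(a\ge3).$$

**Lemma 6.** *If $2\le a<m$ and $a\le k$, then $\sum_{A\in\mathcal F}\varphi_a(A)\le\beta_a\nu\sigma$. Moreover $\beta_a<1$.*

*Proof.* For a $(k-a)$-space $T$, let $\mathcal G_T=\{A/T:(A,T)\text{ is blocked}\}$. This is a family of $a$-spaces in a space of dimension $m+a$. Let $\nu_T$ be the proportion of $(k-1)$-spaces through $T$ that lie outside $\partial\mathcal F$, and put $M={m+a-1\brack a-1}$.

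For uniformly random $T$ we have $\mathbb E\nu_T=\nu$. Since $[k]/[n]\ge[a]/[m+a]$, we also have
$$\frac1\sigma\sum_A\varphi_a(A)=\frac{[n]}{[k]}\,\mathbb E\mu(\mathcal G_T)\le\frac{\mathbb E|\mathcal G_T|}M .$$
It suffices to prove $|\mathcal G_T|\le\beta_a\nu_TM$ when $\mathcal G_T\neq\varnothing$.

If $W$ witnesses that $(A,T)$ is blocked, then $A$ is a hyperplane of $W$, so $A/T$ meets every member of $\mathcal F/T$. Thus $\mathcal G_T$ is intersecting. Fix one such pair $A,W$. A $(k-1)$-space $H$ with $H\cap W=T$ lies in no member of $\mathcal F$. Hence
$$\nu_T\ge\prod_{i=0}^{a-2}\frac{q^{m+a}-q^{a+1+i}}{q^{m+a}-q^i}\ge P_a.\tag{2}$$

If $a=2$, every member of $\mathcal G_T$ lies in the 3-space $W/T$, so $|\mathcal G_T|\le[3]$. Also $M=[m+1]$, and the product in (2) equals $q^3[m-1]/[m+2]$. This gives the claim.

Let $a\ge3$ and $U=q^{a(a-1)}{m-1\brack a-1}$. This is the number of $(a-1)$-spaces skew to a fixed $a$-space in dimension $m+a-1$. If $\mathcal G_T$ has a common point, that point lies in $W/T$, and passing to the quotient by it gives $|\mathcal G_T|\le M-U$. Otherwise HM gives $|\mathcal G_T|\le M-U+q^a$. Now
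$$\frac UM=\prod_{i=0}^{a-2}\frac{1-q^{i+1-m}}{1-q^{i+1-m-a}}\ge\frac{P_a}{1-q^{-m-1}},\qquad U\ge q^{m(a-1)}\ge q^{m+1+a}.$$
So $MP_a\le U-q^a$. In both cases $|\mathcal G_T|\le(1-P_a)M\le\beta_a\nu_TM$.

It remains to estimate $\beta_a$. We have
$$\prod_{j\ge3}(1-2^{-j})\ge\tfrac78\cdot\tfrac{15}{16}\cdot\tfrac{31}{32}\cdot\left(\tfrac{63}{64}\right)^2>0.77,\qquad \prod_{j\ge2}(1-2^{-j})>0.5775.\tag{3}$$
Thus $\beta_a<0.732$ for $a\ge3$. The number $\beta_2$ decreases with $m$. For $q=2$ and $m=3,4,5,6$ its values are
$$\tfrac{217}{360},\quad\tfrac{63}{248},\quad\tfrac{127}{1080},\quad\tfrac{1785}{31496}.\tag{4}$$
For $q\ge3$, the bounds $[m+2]\le[2][m+1]$ and $P_a\ge1-\sum_{j\ge2}3^{-j}=5/6$ give
$$\beta_2\le\tfrac{13}{27},\qquad \beta_2\le\tfrac4{27}\ \text{ if }m\ge4,\qquad \beta_a\le\tfrac15\ \text{ if }a\ge3.\tag{5}$$
In all cases $\beta_a<1$. ∎

**Lemma 7.** *Suppose that $|\mathcal F|\ge\sigma$, and that $\mathcal F$ can be made core-free by deleting at most $\kappa\nu\sigma$ members, where $\kappa<1$. Then $\nu=0$, $|\mathcal F|=\sigma$, and $\mathcal F$ is core-free.*

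*Proof.* Lemma 4 gives $|\mathcal F|\le(1-\nu)\sigma+\kappa\nu\sigma$. So $\nu=0$, and nothing was deleted. ∎

## 5. A reduction for $n<2k$

For $1\le j<k$, let $\mathcal L_j$ be the set of $j$-spaces $T$ whose link is larger than a star in $V/T$. Equivalently, $\mu(\mathcal F/T)>[k-j]/[n-j]$.

**Lemma 8.** *If $|\mathcal F|\ge\sigma$, then $\mu(\mathcal L_j)\ge[j]/[n]$. If equality holds for $j=k-1$, then $\mathcal F$ is a star.*

*Proof.* Averaging over $T$ gives
$$\frac{q^k[m]}{[n]}\ge1-\mu(\mathcal F)\ge(1-\mu(\mathcal L_j))\frac{q^{k-j}[m]}{[n-j]}.$$
So $1-\mu(\mathcal L_j)\le q^j[n-j]/[n]=1-[j]/[n]$. Equality forces $|\mathcal F|=\sigma$ and $\mu(\mathcal F/T)=1$ for all $T\in\mathcal L_j$. For $j=k-1$ this is condition (ii) of Lemma 3. ∎

**Lemma 9.** *If $m<k$, $|\mathcal F|\ge\sigma$, and $\mathcal F$ is not a star, then $V=T\oplus B$ for some $T\in\mathcal L_m$ and $B\in\mathcal F$.*

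*Proof.* We use a standard eigenvalue computation (compare [7]), with inner products given by the uniform probability measures. For a function $g$ on $m$-spaces, let $Qg(B)$ be its average over the complements of the $k$-space $B$. The adjoint $Q^*$ also averages over complements.

For an $i$-space $I$ with $i\le m$, let $u_I$ be the indicator of containing $I$. By Möbius inversion,
$$Qu_I(B)=q^{-ik}\,\mathbf 1[I\cap B=0]=q^{-ik}\sum_{J\subseteq I}(-1)^{\dim J}q^{\binom{\dim J}2}u_J(B).$$
The same formula holds for $Q^*$ with $q^{-im}$ in place of $q^{-ik}$.

Let $E_i$ be the span of the functions $u_I$ on $m$-spaces with $\dim I\le i$. Then $E_m$ contains all functions. The self-adjoint operator $Q^*Q$ preserves each $E_i$ and acts on $E_i/E_{i-1}$ as $q^{-i(n+1-i)}$. Hence $\|Qh\|^2\le q^{-n}\|h\|^2$ for every $h$ of mean zero, with equality only if $h\in E_1$.

Suppose that the lemma fails. Let $f,g$ be the indicators of $\mathcal F,\mathcal L_m$, with means $x,y$. Then
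$$0=\langle f,Qg\rangle=xy+\langle f-x,Q(g-y)\rangle,$$
and Cauchy–Schwarz gives $xy\le q^{-n}(1-x)(1-y)$. But $x\ge[k]/[n]$ and $y\ge[m]/[n]$, and these two values already give equality. Therefore $y=[m]/[n]$ and $g\in E_1$.

Write $g=\sum_pc_pu_p$, summed over the points of $V$. Taking means gives $\sum_pc_p=1$. For $T\in\mathcal L_m$, the number of members of $\mathcal L_m$ skew to $T$ is proportional to $\sum_{p\not\subseteq T}c_p=1-g(T)=0$. So $\mathcal L_m$ is intersecting. Since $n>2m$, EKR shows that it is the star of a point $p$.

Every $k$-space missing $p$ has a complement through $p$. Hence all members of $\mathcal F$ contain $p$, and $\mathcal F$ is a star, a contradiction. ∎

## 6. Proof of Theorem 1

We use induction on $r$. Assume $|\mathcal F|\ge\sigma$, and put $t=r-1$ and $b=k-t$. We must show that $\mathcal F$ is a star.

**Case $m\le b$.** If $\mathcal F$ is not a star, take $V=T\oplus B$ from Lemma 9. The link $\mathcal F/T$ consists of $(k-m)$-spaces of codimension $m$, and $r-1\le k-m\le(r-1)m$. By induction, or by EKR if $r=2$, it contains a covering $r$-tuple $A/T,B_1/T,\dots,B_{r-1}/T$.

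Since $A\cap B$ has codimension $m$ in $A$, the spaces $A,B_1,\dots,B_{r-1},B$ form a covering $(r+1)$-tuple. This is a contradiction.

**Case $m>b$,** that is, $n\ge2k-r+2$. We claim that
$$A,B\in\mathcal F,\ K(A)=0\quad\Longrightarrow\quad\dim(A\cap B)\ne t.\tag{6}$$
Otherwise $A$, $B$ and a basis for $A\cap B$ among the neighbours of $A$ form a covering tuple of the special shape in the theorem. If $b=1$, then (6) excludes $K(A)=0$ altogether, and Lemma 3 applies.

Let $b\ge2$, let $A$ belong to a core $\mathcal C\subseteq\mathcal F$, and let $T\subset A$ be a $t$-space. Choose $A'\in\mathcal C$ adjacent to $A$ with $T\not\subseteq A'$, and put $W=A+A'$. Let $T\subseteq B\in\mathcal F$. If $\dim(B\cap W)=t$, then $\dim(B\cap A)=t$. If $\dim(B\cap W)=t+1$, then $\dim(B\cap A')=t$. Both contradict (6), so $\varphi_b(A)=1$.

By Lemma 6, at most $\beta_b\nu\sigma$ members belong to cores. By Lemma 7, $\mathcal F$ is core-free of size $\sigma$. Lemma 5 with $P=0$ now shows that every $A\in\mathcal F$ meets some member in dimension $t$. So $K(A)\ne0$ by (6), and $\mathcal F$ is a star by Lemma 3. ∎

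## 7. Proof of Theorem 2

Assume that $\mathcal F$ has no $d$-simplex-cluster and that $|\mathcal F|\ge\sigma$. Put
$$s=d-1,\qquad b=k-s.$$
Then $s\ge2$, $b\ge1$ and $sm\ge k$, so $m\ge2$. We show by induction on $d$ that $\mathcal F$ is a star.

### 7.1 Forbidden positions

**Lemma 10.** *Let $X$ be a $k$-space with $K(X)=0$. Let $B\in\mathcal F$, and suppose that $S=B\cap X$ has dimension $s$. Then all neighbours of $X$ not containing $S$ have the same colour $W$, and $\dim(B\cap W)=s+1$.*

*Proof.* Let $A_1,\dots,A_s$ be a basis for $S$. The $d$ distinct spaces $B,A_1,\dots,A_s$ span a space of dimension at most $(2k-s)+s$. Without $B$, their intersection has dimension at least $k-s>0$. Without one $A_i$, it contains a point of $S$.

Since they do not form a simplex-cluster, they share a nonzero vector $v$, and necessarily $v\notin X$. So every $A_i$ has colour $W=X+\langle v\rangle$, and $\dim(B\cap W)=s+1$.

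Any neighbour not containing $S$ can be exchanged for one element of this basis. The new basis is again of one colour and retains $s-1\ge1$ old elements, so its colour is $W$. ∎

Call a $(k+1)$-space $W$ *full* if it contains members of $\mathcal F$ whose intersection is zero.

**Lemma 11.** *Let $W$ be full.*

(i) *No $B\in\mathcal F$ has $\dim(B\cap W)=s$.*

(ii) *If $b\ge2$, there are no $B,B'\in\mathcal F$ with $\dim(B\cap W)=s+1$, $\dim(B'\cap W)\ge k-2$ and $\dim(B\cap B'\cap W)=s-1$.*

*Proof.* The members inside $W$ give linear forms spanning $W^*$.

For (i), choose $s$ of these members whose intersection with $B\cap W$ is zero. Together with $B$ they form a $d$-simplex inside $W+B$, which has dimension $2k+1-s\le 2k$.

For (ii), choose $s-1\geq1$ of them whose intersection with $B\cap B'\cap W$ is zero. Both $B\cap W$ and $B'\cap W$ have dimension at least $s$, so adding $B$ and $B'$ gives a $d$-simplex. It lies in $W+B+B'$, which has dimension at most $(k+1)+(k-s-1)+2\le2k$. ∎

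### 7.2 Small $n$

**Suppose that $m\le b$, or that $s=2$ and $m=b+1$.** Then $m<k$. If $\mathcal F$ is not a star, take $V=T\oplus B$ from Lemma 9. We have $1\le k-m\le(d-2)m$, and also $d-1\le k-m$ if $d\ge4$.

By induction, or by EKR if $d=3$, there are $d-1$ members with intersection $T$ such that omitting any one gives a strictly larger intersection. Every subspace strictly containing $T$ meets $B$. So adding $B$ gives a $d$-simplex, which is a cluster because $n<2k$. This is a contradiction.

**Suppose that $s=3$ and $m=b+1$.** Then $n=2(k-1)$. Each element of $\mathcal L_{k-1}$ is an intersection of two members, so two complementary elements would give a 4-simplex-cluster. Thus $\mathcal L_{k-1}$ is intersecting. By EKR, equality holds in Lemma 8, and $\mathcal F$ is a star.

### 7.3 The case $b=1$

Here $d=k$. Applying Lemma 10 with each neighbour in the role of $B$ shows that, if $K(X)=0$, all neighbours of $X$ have the same colour.

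Let $\mathcal F_0=\{A\in\mathcal F:K(A)=0\}$ and $\mathcal F_1=\mathcal F\setminus\mathcal F_0$. By Lemma 3, it suffices to derive a contradiction from $\mathcal F_0\ne\varnothing$.

The neighbours of $A\in\mathcal F_0$ lie in one full space $W$. Every member inside $W$ then belongs to $\mathcal F_0$ and has all its neighbours in $W$. If $m=2$, Lemma 11(i) puts all of $\mathcal F$ inside $W$, so $|\mathcal F|\le[k+1]<\sigma$. We may therefore assume $m\ge3$.

The set $\mathcal D=\partial\mathcal F_0$ is disjoint from $\partial\mathcal F_1$, and its elements have degree at most $[2]$. Hence $[2]|\mathcal D|\ge[k]|\mathcal F_0|$. Let $\mathcal N$ be the set of $(k-1)$-spaces outside $\partial\mathcal F$.

Take $H\in\mathcal D$, with $H\subset A\subset W$ as above. There are $q^2[m-1]$ $k$-spaces $X\supset H$ not contained in $W$, and none is a member. Each has $K(X)\ne0$. Indeed, otherwise $X$ has a neighbour $A'\ne A$ of colour $X+A$. Then $A'$ is adjacent to $A$, so $A'\subseteq W\cap(X+A)=A$, which is impossible.

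Thus each such $X$ has at least $q^{k-1}$ hyperplanes in $\mathcal N$ and at most $[k-1]$ in $\mathcal D$. Double counting gives
$$[m+1]|\mathcal N|\ge\frac{q^{k-1}}{[k-1]}\,q^2[m-1]|\mathcal D|.$$
Using $[m+1]=[2]+q^2[m-1]$, we obtain
$$[m+1](|\mathcal D|+|\mathcal N|)\ge\left([k]+\frac{q^2[m-1][k]^2}{[2][k-1]}\right)|\mathcal F_0|>([k]+q^k[m])|\mathcal F_0|=[n]|\mathcal F_0|.$$
The strict inequality uses $[k]>q[k-1]$, $[k]\ge q^{k-3}[3]$ and $[3][m-1]\ge[2][m]$.

By (1), $[m+1]|\partial\mathcal F_1|\ge[n]|\mathcal F_1|$. Adding the two inequalities gives $[n]|\mathcal F|<[m+1]{n\brack k-1}=[n]\sigma$, a contradiction.

### 7.4 The remaining range

We may now assume that
$$b\ge2,\qquad\text{and either}\quad m\ge b+2\quad\text{or}\quad m=b+1,\ s\ge4.$$
Put
$$c=(1-q^{-1})(1-q^{-2}),\qquad\theta=\frac{q^k}{[k+1]},\qquad 
\rho=\begin{cases}(1-q^{-s})(1-q^{1-s})&\text{if }s\ge3,\\ c\,(1-q^{-b})&\text{if }s=2.\end{cases}$$

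We use the following observation. A uniformly random subspace $L$ of codimension two in a space $U$ is the kernel of a uniformly random surjection $U\to\mathbb F_q^2$. So for a fixed $j$-space $J\subseteq U$ with $j\ge2$,
$$\Pr(J+L=U)\ge(1-q^{-j})(1-q^{1-j}).\tag{7}$$
By symmetry, (7) also holds when $L$ is fixed and $J$ is random.

An *island* is a full space $W$ that no member meets in dimension exactly $k-1$. All neighbours of a member inside an island lie in that island. In particular, distinct islands share no member.

**Lemma 12.** *Let $A\in\mathcal F$ lie in an island $W$. If $b=2$, then $\varphi_b(A)=1$. If $b\ge3$, then $\varphi_b(A)+\varphi_2(A)/c\ge1$.*

*Proof.* Let $T\subset A$ be an $s$-space with $(A,T)$ not blocked. By Lemma 11(i), some member $B\supset T$ meets $W$ in a space $R$ of dimension $s+1$. For $b=2$ this contradicts the definition of an island.

Let $b\ge3$. Choose in turn, uniformly at random, an $s$-space $T\subset A$, a hyperplane $T'$ of $T$, and a $(k-2)$-space $L$ with $T'\subset L\subset A$. Then $L$ is uniformly distributed in $A$.

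Suppose that $(A,T)$ is not blocked, and fix $R$ as above. Since $\dim((R\cap A)/T')\le2$, inequality (7) with $j=2$ in $A/T'$ shows that $L\cap R=T'$ with probability at least $c$. In that event, no member meets $W$ exactly in $L$, by Lemma 11(ii). No member meets $W$ in dimension $k-1$ either, so $(A,L)$ is blocked. Hence $\varphi_2(A)\ge c(1-\varphi_b(A))$. ∎

**Lemma 13.** *If $\mathcal C\subseteq\mathcal F$ is a core with no member inside an island, then some $A\in\mathcal C$ has $\varphi_b(A)\ge\rho$.*

*Proof.* Take $X\in\mathcal C$ and neighbours $A_1,\dots,A_k\in\mathcal C$ with $X\cap A_1\cap\dots\cap A_k=0$.

*Case 1: all the $A_i$ have the same colour $W$.* Then $W$ is full and is not an island. So some $B'\in\mathcal F$ meets $W$ in a $(k-1)$-space $H$. Choose $A\in\{X,A_1,\dots,A_k\}$ with $H\not\subseteq A$. Then $A\cap H$ has codimension two in $A$. By (7), a proportion at least $\rho$ of the $s$-spaces $T\subset A$ satisfy $T+H=W$.

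Take such a $T$ and a member $B\supset T$. Lemma 11(i) excludes $\dim(B\cap W)=s$. If $\dim(B\cap W)=s+1$, then $\dim(B\cap H)=s-1$, which Lemma 11(ii) excludes. So $(A,T)$ is blocked.

*Case 2: there are at least two colours.* Renumber so that $A_2$ and $A_3$ have different colours. Put $A=A_1$, $W=X+A$ and $H=X\cap A$. Let $I$ be the set of indices $i\ge2$ for which $A_i$ has the colour of $A_2$, and let $J=\{2,\dots,k\}\setminus I$. Put
$$H_I=H\cap\bigcap_{i\in I}A_i,\qquad H_J=H\cap\bigcap_{j\in J}A_j.$$
Then $H=H_I\oplus H_J$, and both summands are nonzero.

Let $T\subset A$ be an $s$-space such that $T\not\subseteq H$ and $T\cap H$ lies in neither summand. We claim that $(A,T)$ is blocked. Let $T\subset B\in\mathcal F$.

- If $B\cap W=T$, we contradict Lemma 10, applied to $A$ and its neighbour $X$.
- If $\dim(B\cap W)=s+1$, then $S=B\cap X$ has dimension $s$ and contains $T\cap H$. So some $A_i$ with $i\in I$ and some $A_j$ with $j\in J$ do not contain $S$. They have different colours, which contradicts Lemma 10 applied to $X$.

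This proves the claim. A random $T$ satisfies $T\not\subseteq H$ with probability at least $1-q^{-s}$. Given this, $T\cap H$ is a uniformly random $(s-1)$-space in $H$. Since the sequence $i\mapsto{i\brack s-1}$ is convex, $T\cap H$ lies in one of the summands with probability at most
$$\left({k-2\brack s-1}+{1\brack s-1}\right)\Big/{k-1\brack s-1}.$$
For $s\ge3$ this equals $[k-s]/[k-1]\le q^{1-s}$. For $s=2$, one minus this bound equals $(q^{k-2}-1)/[k-1]\ge(1-q^{-1})(1-q^{-b})$. In both cases $\varphi_b(A)\ge\rho$. ∎

**Destroying the cores.** By averaging, each island has a point that is missed by a proportion at most $\theta$ of the members inside the island. Delete those members. The remaining members of the island share a point and have no neighbours outside it, so they belong to no core of the remaining family.

Also delete every member that lies in no island and has $\varphi_b(A)\ge\rho$. By Lemma 13, what remains is core-free.

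By Lemma 12, the number of deleted members is at most
$$\frac1\rho\sum_{A\in\mathcal F}\varphi_b(A)+\frac\theta c\sum_{A\in\mathcal F}\varphi_2(A),$$
where the second term is omitted if $b=2$. By Lemma 6, this is at most $\kappa\nu\sigma$, where
$$\kappa=\frac{\beta_2}{\rho}\quad(b=2),\qquad\kappa=\frac{\beta_b}\rho+\frac{\theta\beta_2}c\quad(b\ge3).$$

**Checking that $\kappa<1$.** For $q\ge3$ we have $\rho>1/2$, $c>1/2$ and $\theta<1$. So (5) gives $\kappa<26/27$ if $b=2$, and $\kappa<2/5+8/27<1$ if $b\ge3$.

For $q=2$ and $b\ge3$ we have $k\ge5$, so $\theta/c\le256/189$. The definitions, together with (3) and (4), give the following bounds. The first four rows use $s\ge4$.

| Case | $\beta_b\le$ | $\rho\ge$ | $\theta\beta_2/c\le$ | $\kappa<$ |
|---|---|---|---|---|
| $m=b+1,\ b=2$ | 0.603 | 0.82 | not needed | 0.74 |
| $m=b+1,\ b=3$ | 0.524 | 0.82 | 0.345 | 0.99 |
| $m=b+1,\ b=4$ | 0.626 | 0.82 | 0.160 | 0.93 |
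| $m=b+1,\ b\ge5$ | 0.732 | 0.82 | 0.077 | 0.98 |
| $m\ge b+2,\ b=2$ | 0.255 | 0.28 | not needed | 0.92 |
| $m\ge b+2,\ b=3$ | 0.220 | 0.32 | 0.160 | 0.85 |
| $m\ge b+2,\ b\ge4$ | 0.299 | 0.35 | 0.077 | 0.94 |

By Lemma 7, $\mathcal F$ is core-free, $|\mathcal F|=\sigma$ and $\nu=0$.

**Identifying the star.** Suppose that some $(k-1)$-space $H$ has $2\le\deg H<[m+1]$. The $k$-spaces through $H$ are the points of a projective space of dimension $m\ge3$. At least two of these points are members and at least one is not. So we can choose two members $A,A'$ and a non-member $X$ that are not collinear. Then $A$ and $A'$ are neighbours of $X$ with different colours. Also $K(X)=0$, because $X\notin\mathcal F$ and $\nu=0$.

Choose a point $P\subset X$ outside $H$. By Lemma 5, some $B\in\mathcal F$ contains $P$ and has $\dim(B\cap X)=s$. Neither $A$ nor $A'$ contains $B\cap X$, which contradicts Lemma 10.

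Thus condition (ii) of Lemma 3 holds, and $\mathcal F$ is a star. This completes the proof of Theorem 2. ∎
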